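\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assu}{Assumption}

\title{A short proof of contraction for unadjusted generalized HMC in the convex smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gouraud, Le Bris, Majka and Monmarch\'e obtained dimension-free contraction rates for unadjusted generalized HMC with stochastic gradients in three ranges of parameters, with a separate argument for each. We deduce the three results, with their constants and with fewer restrictions on the parameters, from a single estimate. Its proof consists of an exact identity along the Verlet trajectory and two applications of the Cauchy--Schwarz inequality, with no expansion in the step size. In two of the three ranges the stochastic force has to be a gradient. This is used implicitly in the original proof, and we show that the conclusions are false without it.
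\end{abstract}

\medskip

\noindent\textbf{MSC class:} 65C05

\section{Overview}\label{sec:overview}

Consider a target law on $\R^d$ with density proportional to $e^{-U}$, and let $b(x,\theta)$ be an estimator of $\na U(x)$, where $\theta$ is a random element of a set $\Theta$. Unadjusted generalized Hamiltonian Monte Carlo with stochastic gradients (SGgHMC) updates a position $x$ and a velocity $v$ by means of two operations. The first is a run of $K\geqslant 1$ position Verlet steps of size $\delta>0$, each with a new draw of $\theta$:
\begin{equation}\label{eq:Verlet}
x\leftarrow x+\frac\delta2 v\,,\qquad v\leftarrow v-\delta\, b(x,\theta)\,,\qquad x\leftarrow x+\frac\delta2 v\,.
\end{equation}
The second is a refreshment of the velocity, with a parameter $\eta\in[0,1)$ and a standard Gaussian vector $G$:
\begin{equation}\label{eq:refresh}
v\leftarrow \eta v+\sqrt{1-\eta^2}\,G\,.
\end{equation}
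Taking $\eta=0$ gives classical HMC, while $K=1$ with $1-\eta$ of order $\delta$ gives a discretization of the underdamped Langevin diffusion. The main theorem of Gouraud, Le Bris, Majka and Monmarch\'e \cite[Theorem 12]{GLMM} says that, in the strongly convex smooth case, two such chains driven by the same randomness approach each other at an explicit rate which does not depend on $d$. Our aim is to give a short proof of it.

Section~\ref{subsec:idea} describes the argument informally and Section~\ref{subsec:previous} relates it to earlier ones. Precise statements are in Section~\ref{sec:results}, and their proofs, which use no outside result, are in Appendix~\ref{sec:proofs}.

\subsection{A single estimate from HMC to Langevin}\label{subsec:idea}

Throughout, we write
\begin{equation}\label{eq:ell}
T=K\delta\,,\qquad \ell=\frac{T}{1-\eta^2}\,,\qquad\text{so that}\qquad \ell-T=\eta^2\ell\,.
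\end{equation}
Up to a factor $1+\eta$, $\ell$ is what \cite{GLMM} calls the mean free path. A Verlet run is a succession of free flights and kicks, so the difference of two runs is a path $(X_t,V_t)_{t\in[0,T]}$ with a piecewise constant velocity. Along this path we follow
\begin{equation}\label{eq:F}
F(t)=|X_t|^2+2(\ell-t)\,X_t\cdot V_t\,.
\end{equation}
The weight $\ell-t$ has two properties. Because its slope is $-1$, the cross terms cancel during the flights. Because it goes from $\ell$ to $\eta^2\ell$, it compensates exactly for the two refreshments which surround the run: $F(0)$ and $F(T)$ are the values of one and the same quadratic form before and after a full transition.

By convexity, each kick decreases $F$. Call $2D$ the total decrease. Everything else that we need, namely the growth of $F$ during the flights, the final velocity and the initial distance between the positions, is bounded in terms of $D$ and of the initial velocity by the Cauchy--Schwarz inequality. When the forces are gradients of potentials with Hessians between $mI_d$ and $LI_d$, this gives a contraction rate of at least $mT\ell/30$ per transition under the sole condition $3L\ell^2\leqslant 1$, whatever $K$ and $\eta$.

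\subsection{Relation to previous proofs}\label{subsec:previous}

The proof in \cite[Appendix B.1]{GLMM} first approximates a Verlet run by a block matrix, with a remainder of order $T^3$ controlled by induction on $K$. It then splits in three. Full refreshment is treated by a discrete version of the argument of Chen and Vempala \cite{ChenVempala}, a general $\eta$ by a block-by-block estimate of a product of matrices, and $\eta$ close to $1$ by perturbing the continuous-time result \cite[Proposition 4]{MonmarcheContraction}. The proof below needs neither the approximation nor the three cases.

Other proofs concern related schemes. Langevin splittings ($K=1$) are treated in \cite{MonmarcheSplitting,LPW1,LPW2} through matrix inequalities for one step. For $\eta=0$ and a randomized integrator, Bou-Rabee and Marsden \cite{BouRabeeMarsden} obtain a contraction uniformly in the step size. The closest work is that of Chak and Monmarch\'e \cite{ChakMonmarche}, which covers all $K$ and $\eta$ for the velocity Verlet and randomized midpoint integrators. As part of a non-convex analysis, they prove the contraction of a modified norm by distinguishing whether the positions or the velocities dominate the distance. Their friction condition $4LT^2\leqslant(1-\eta)^2$ is of the same order as ours and comes with a further smallness condition on $T$. In particular, conditions on the parameters which do not involve $m$ were already known from \cite{BouRabeeMarsden,LPW1,ChakMonmarche}.

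Several of our ingredients are borrowed. The parallel coupling is classical, and the cross coefficient $\eta\ell$ of our norm is the one chosen in \cite{GLMM}. Integrating twice the second derivative of $|X_t|^2$, and controlling the velocity through the co-coercivity of the force, are the ideas of \cite{ChenVempala} for the exact flow with $\eta=0$. The resulting weight $T-t$ is also used in \cite{WSFMWW}, for optimization. A continuous-time interpolation of the integrator is used in \cite{BEZ,BouRabeeMarsden}. What we believe to be new is the shift of the weight from $T-t$ to $\ell-t$, which brings partial refreshment within reach of this method, together with a way of closing the estimate that needs no preliminary bound on the trajectory.

\section{Results}\label{sec:results}

As in \cite{GLMM}, one transition of the SGgHMC chain consists of a refreshment \eqref{eq:refresh}, then $K$ steps \eqref{eq:Verlet}, then a second refreshment, all the draws being independent. In all the statements, $z_n=(x_n,v_n)$ and $z_n'=(x_n',v_n')$ form a parallel coupling: they are two such chains, with arbitrary starting points, which share all their variables $G$ and $\theta$. The bounds hold for every value of these variables. For a symmetric positive definite matrix $M$ we write $\|z\|_M^2=z\cdot Mz$.

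\subsection{Dimension-free convergence rate}

We only ask the force to be strongly monotone and co-coercive.

\begin{assu}\label{assu:coco}
There are constants $\Lambda\geqslant m>0$ such that, for all $\theta\in\Theta$ and $x,x'\in\R^d$, the vector $g=b(x,\theta)-b(x',\theta)$ satisfies
\[(x-x')\cdot g\ \geqslant\ \max\left(m|x-x'|^2,\ \frac{|g|^2}{\Lambda}\right).\]
\end{assu}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assu:coco}, suppose that $3\Lambda\ell^2\leqslant 1$. For $1\leqslant a<2-2\Lambda T\ell$, define $M$ and $\rho$ by
\begin{equation}\label{eq:Mrho}
\|(x,v)\|_M^2=|x|^2+2\eta\ell\,x\cdot v+\frac a\Lambda|v|^2\,,\qquad \rho=\frac{1+\eta^2}{10}\,(2-a-2\Lambda T\ell)\,mT\ell\,.
\end{equation}
Then, for all $n\in\N$,
\begin{equation}\label{eq:contraction}
\|z_n-z_n'\|_M\leqslant(1-\rho)^n\|z_0-z_0'\|_M\,.
\end{equation}
\end{theorem}

This is proven in Section~\ref{sec:proofmain}. The matrix $M$ is positive definite because $\Lambda\eta^2\ell^2<a$. Since $T\leqslant\ell$, the value $a=1$ is always allowed, and it gives $\rho\geqslant mT\ell/30$. We leave $a$ free only in order to match the norms of \cite{GLMM}, where the standing hypothesis is the following.

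\begin{assu}\label{assu:GLMM}
Each $b(\cdot,\theta)$ is $\mathcal C^1$, and there are constants $m,L>0$ such that every Jacobian matrix $B=\na_xb(x,\theta)$ satisfies $u\cdot Bu\geqslant m|u|^2$ and $|Bu|\leqslant L|u|$ for all $u\in\R^d$.
\end{assu}

We speak of the \emph{gradient case} when each $b(\cdot,\theta)$ is a gradient, that is, when these Jacobian matrices are symmetric. This includes $b=\na U$ and its mini-batch estimators.

\begin{corollary}[Theorem 12 of \cite{GLMM}]\label{cor:GLMM}
Let Assumption~\ref{assu:GLMM} hold.
\begin{enumerate}
\item In the gradient case, if $\eta=0$ and $K\delta\leqslant 1/(2\sqrt L)$, then for all $n\in\N$
\[|x_n-x_n'|\leqslant\left(1-\frac m{20}(K\delta)^2\right)^n|x_0-x_0'|\,.\]
\item If $1-\eta^2\geqslant 7K\delta L^{3/2}/m$, then \eqref{eq:contraction} holds with $\rho=\dfrac{m(K\delta)^2}{40(1-\eta^2)}$ and a matrix $M$ such that
\[\frac23\left(|x|^2+\frac{2m}{L^2}|v|^2\right)\leqslant\|(x,v)\|_M^2\leqslant\frac43\left(|x|^2+\frac{2m}{L^2}|v|^2\right).\]
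\item In the gradient case, if $\eta>0$,
\[\overline\gamma:=\frac{1-\eta^2}{K\delta\sqrt L\,\eta}\geqslant2\qquad\text{and}\qquad K\delta\leqslant\frac{\eta m}{L^{3/2}\,\overline\gamma\,(21+9\overline\gamma^2)}\,,\]
then \eqref{eq:contraction} holds with $\rho=\dfrac{\eta mK\delta}{6\sqrt L\,\overline\gamma}$ and a matrix $M$ such that
\[\frac12\left(|x|^2+\frac1L|v|^2\right)\leqslant\|(x,v)\|_M^2\leqslant\frac32\left(|x|^2+\frac1L|v|^2\right).\]
\end{enumerate}
\end{corollary}

Each item is obtained by substituting values of $\Lambda$ and $a$ in \eqref{eq:Mrho}, see Section~\ref{sec:proofcor}. The rates and the bounds on the norms are exactly those of \cite{GLMM}. Three conditions imposed there have been removed: the general one $2\delta\sqrt L\leqslant1$, and
\begin{equation}\label{eq:dropped}
\delta\leqslant\frac{K\delta m}{31L}\quad\text{in item 1,}\qquad e^{3K\delta\sqrt L/2}K\delta\leqslant\frac{m^{3/2}}{40L^2(1-\eta^2)}\quad\text{in item 2.}
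\end{equation}

Theorem~\ref{thm:main} also covers the parameters which lie between items 1 and 3. In the gradient case it applies with $\Lambda=L$. For any $K$ with $K\delta\leqslant1/\sqrt{3L}$, the choice $1-\eta^2=\sqrt{3L}\,K\delta$ then gives a rate per gradient evaluation $\rho/K\geqslant m\delta/(30\sqrt{3L})$. This is linear in $m$, whereas item 2 gives at best a rate quadratic in $m$.

\subsection{Non-gradient forces}

The restriction of items 1 and 3 to the gradient case is not written in the statement of \cite[Theorem 12]{GLMM}, but the proof given there relies on it. For item 1 a Jacobian matrix is diagonalized in order to get $|Bu|^2\leqslant L\,u\cdot Bu$, and item 3 rests on \cite[Proposition 4]{MonmarcheContraction}, which concerns Hessian matrices. The restriction cannot be dropped, as shown in Section~\ref{sec:proofcounter}:

\begin{proposition}\label{prop:counter}
Under Assumption~\ref{assu:GLMM} alone, items 1 and 3 of Corollary~\ref{cor:GLMM} are false, even if $2\delta\sqrt L\leqslant1$ and the condition in \eqref{eq:dropped} for item 1 are imposed. There are counterexamples with $d=2$ and a deterministic linear force.
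\end{proposition}

For non-gradient forces, these two items remain true with $L$ replaced by $L^2/m$ throughout, since their proofs only use Assumption~\ref{assu:coco}.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Parallel coupling}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying the positions and $\delta$ by $\sqrt\Lambda$ turns the force into $b(\cdot/\sqrt\Lambda,\theta)/\sqrt\Lambda$ and $(m,\Lambda)$ into $(m/\Lambda,1)$. It preserves $\rho$ and multiplies the norm by a constant. We may thus take $\Lambda=1$. With $h=T\ell=(1-\eta^2)\ell^2$, the hypotheses give
\begin{equation}\label{eq:small}
m\leqslant1\,,\qquad T^2\leqslant\ell^2\leqslant\frac13\,,\qquad 3h\leqslant1-\eta^2\,.
\end{equation}

It suffices to treat one transition. Let $z=(x,v)$ and $z_+=(x_+,v_+)$ be the differences between the two chains before and after it. For $1\leqslant k\leqslant K$, let $g_k$ be the difference between the forces used in the $k$-th Verlet step, and let $t_k=(k-\frac12)\delta$. Note that $t_k<T\leqslant\ell$ and $\delta\sum_kt_k=T^2/2$. For $t\in[0,T]$, set
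\[V_t=\eta v-\delta\sum_{t_k\leqslant t}g_k\,,\qquad X_t=x+\int_0^tV_s\,\dd s\,.\]
A refreshment multiplies the difference of the velocities by $\eta$. Hence, by \eqref{eq:Verlet}, $z_+=(X_T,\eta V_T)$, and $X_{t_k}$ is the difference between the points where the $k$-th forces are evaluated. By Assumption~\ref{assu:coco},
\begin{equation}\label{eq:coco}
X_{t_k}\cdot g_k\geqslant\max\left(m|X_{t_k}|^2,\ |g_k|^2\right).
\end{equation}
We work with the two non-negative quantities
\[D=\delta\sum_{k=1}^K(\ell-t_k)\,X_{t_k}\cdot g_k\,,\qquad E=\int_0^T(\ell-t)|V_t|^2\,\dd t\,.\]

\medskip
\noindent\textbf{The identity.} The function $F$ of \eqref{eq:F} jumps by $-2\delta(\ell-t_k)X_{t_k}\cdot g_k$ at $t_k$, and has derivative $2(\ell-t)|V_t|^2$ elsewhere. So $F(T)=F(0)+2E-2D$ which, since $\ell-T=\eta^2\ell$, reads
\begin{equation}\label{eq:identity}
|x_+|^2+2\eta\ell\,x_+\cdot v_+=|x|^2+2\eta\ell\,x\cdot v+2E-2D\,.
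\end{equation}

\medskip
\noindent\textbf{Velocities.} By the Cauchy--Schwarz inequality and \eqref{eq:coco},
\[|V_t|^2\leqslant\Big(1+\sum_{t_k\leqslant t}\frac\delta{\ell-t_k}\Big)\left(\eta^2|v|^2+D\right).\]
Let $N(t)$ be the number of terms in this sum. In each of them $\ell-t_k\geqslant\ell-t$, so
\[(\ell-t)|V_t|^2\leqslant\big(\ell-t+\delta N(t)\big)\left(\eta^2|v|^2+D\right).\]
The function $\delta N(t)-t$ vanishes at $t=T$, and its integral over $[0,T]$ is $\delta\sum_k(T-t_k)-T^2/2=0$. Evaluating the last inequality at $T$, and then integrating it, we get
\begin{equation}\label{eq:velocities}
|v_+|^2\leqslant\eta^2|v|^2+D\,,\qquad E\leqslant h\left(|v|^2+D\right).
\end{equation}
Together with \eqref{eq:identity}, this gives
\begin{align}
\|z\|_M^2-\|z_+\|_M^2&\geqslant(2-a-2h)D+\left(a(1-\eta^2)-2h\right)|v|^2\nonumber\\
&\geqslant(2-a-2h)\left(D+ah|v|^2\right),\label{eq:decrease}
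\end{align}
because $a(1-\eta^2)-2h\geqslant(3a-2)h\geqslant ah$ and $2-a-2h\leqslant1$.

\medskip
\noindent\textbf{Positions.} It remains to bound $\|z\|_M^2$ in terms of $D+ah|v|^2$. By the Cauchy--Schwarz inequality again,
\[(\ell-t_k)|X_{t_k}-x|^2\leqslant(\ell-t_k)\,t_k\int_0^{t_k}|V_s|^2\,\dd s\leqslant t_kE\,.\]
Sum the inequalities $|x|^2\leqslant\frac32|X_{t_k}|^2+3|X_{t_k}-x|^2$ with the weights $2m\delta(\ell-t_k)$, whose total is $\sigma:=m(2T\ell-T^2)=(1+\eta^2)mh$. By \eqref{eq:coco}, \eqref{eq:small} and \eqref{eq:velocities},
\[\sigma|x|^2\leqslant3D+3mT^2E\leqslant3D+E\leqslant\frac{10}3D+h|v|^2\,.\]
Since $2\eta\ell\,x\cdot v\leqslant\frac12|x|^2+\frac23|v|^2$, $\sigma\leqslant2h$ and $a\geqslant1$, it follows that
\[\sigma\|z\|_M^2\leqslant\frac32\,\sigma|x|^2+2h\Big(a+\frac23\Big)|v|^2\leqslant5D+\Big(2a+\frac{17}6\Big)h|v|^2\leqslant5\left(D+ah|v|^2\right).\]
As $(2-a-2h)\sigma/5=2\rho$, inserting this in \eqref{eq:decrease} yields
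\[\|z_+\|_M^2\leqslant(1-2\rho)\|z\|_M^2\leqslant(1-\rho)^2\|z\|_M^2\,.\qedhere\]
\end{proof}

\subsection{The three ranges of parameters}\label{sec:proofcor}

\begin{proof}[Proof of Corollary~\ref{cor:GLMM}]
With $u=x-x'$, we have $b(x,\theta)-b(x',\theta)=Bu$, where $B=\int_0^1\na_xb(x'+su,\theta)\,\dd s$ satisfies the two bounds of Assumption~\ref{assu:GLMM}. Thus $m\leqslant L$ and $u\cdot Bu\geqslant m|u|^2\geqslant m|Bu|^2/L^2$, so Assumption~\ref{assu:coco} holds with $\Lambda=L^2/m$. In the gradient case $B$ is symmetric with spectrum in $[m,L]$, so $B^2\leqslant LB$ and it holds with $\Lambda=L$. Below, $M$ and $\rho$ are given by \eqref{eq:Mrho}.

\medskip
\noindent\textbf{Item 1.} Take $\Lambda=L$ and $a=1$. Here $\ell=T$ and $LT^2\leqslant1/4$, so Theorem~\ref{thm:main} applies, with $\rho\geqslant mT^2/20$. The first refreshment erases the initial velocities, so we may assume that $v_0=v_0'$. Then $\|z_0-z_0'\|_M=|x_0-x_0'|$, while $|x_n-x_n'|\leqslant\|z_n-z_n'\|_M$.

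\medskip
\noindent\textbf{Item 2.} Take $\Lambda=L^2/m$ and $a=3/2$. The hypothesis gives $\Lambda T\ell\leqslant\Lambda\ell^2\leqslant m/(49L)\leqslant1/49$, so Theorem~\ref{thm:main} applies, with
\[\rho\geqslant\frac1{10}\Big(\frac12-\frac2{49}\Big)mT\ell\geqslant\frac{mT^2}{40(1-\eta^2)}\,.\]
The bounds on the norm follow from $2\eta\ell|x\cdot v|\leqslant\frac17(|x|^2+|v|^2/\Lambda)$, since $1\pm\frac17\in[\frac23,\frac43]$ and $\frac32\pm\frac17\in[\frac43,\frac83]$.

\medskip
\noindent\textbf{Item 3.} Take $\Lambda=L$ and $a=1$. The two hypotheses give
\[\eta\ell\sqrt L=\frac1{\overline\gamma}\leqslant\frac12\,,\qquad1-\eta^2=\overline\gamma\,\eta\,T\sqrt L\leqslant\frac1{21+9\overline\gamma^2}\leqslant\frac1{57}\,.\]
Hence $L\ell^2\leqslant1/(4\eta^2)\leqslant1/3$ and $LT\ell=(1-\eta^2)L\ell^2\leqslant1/171$. So Theorem~\ref{thm:main} applies, with
\[\rho\geqslant\frac{2\eta^2}{10}\cdot\frac{169}{171}\,mT\ell\geqslant\frac{\eta^2mT\ell}6=\frac{\eta mT}{6\sqrt L\,\overline\gamma}\,.\]
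The bounds on the norm follow from $2\eta\ell|x\cdot v|\leqslant\frac12(|x|^2+|v|^2/L)$.
\end{proof}

\subsection{Counterexamples for non-gradient forces}\label{sec:proofcounter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Identify $\R^2$ with $\mathbb C$ and take $b(x,\theta)=\lambda x$ with $\lambda=m+i\sqrt{1-m^2}$ and $0<m<1$. Assumption~\ref{assu:GLMM} holds with this $m$ and $L=1$. With principal square roots and $s=1/\sqrt8$,
\[\big|\cos(\sqrt i/2)\big|^2=\cos^2s+\sinh^2s>1\,,\qquad\operatorname{Re}\sqrt{1-i}=\sqrt{\frac{1+\sqrt2}2}>1\,.\]
By continuity, we can fix $m$ so small that $|\cos(\sqrt\lambda/2)|>1$ and $\operatorname{Re}\sqrt{1-\lambda}>1$. A Verlet step acts on the difference of the chains, seen in $\mathbb C^2$, through a matrix
\[A_\delta=I_2+\delta J_0+O(\delta^2)\,,\qquad\text{where}\quad J_\gamma=\begin{pmatrix}0&1\\-\lambda&-\gamma\end{pmatrix}.\]

For item 1, take $\eta=0$ and $\delta=1/(2K)$. All the conditions on the parameters hold once $K\geqslant31/m$. As $K\to\infty$, $A_\delta^K$ converges to $e^{J_0/2}$, whose upper left entry is $\cos(\sqrt\lambda/2)$. For large $K$ we thus have $|x_1-x_1'|>|x_0-x_0'|$ whenever $x_0\neq x_0'$.

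For item 3, take $K=1$ and $\eta=\sqrt{1+\delta^2}-\delta$, so that $\overline\gamma=2$. All the conditions on the parameters hold for small $\delta$. A transition acts on the difference through
\[\operatorname{diag}(1,\eta)\,A_\delta\operatorname{diag}(1,\eta)=I_2+\delta\big(J_2+O(\delta)\big)\,.\]
The eigenvalue $-1+\sqrt{1-\lambda}$ of $J_2$ has a positive real part. For small $\delta$ the matrix above therefore has an eigenvalue of modulus larger than $1$, and it contracts no norm.
\end{proof}

\end{document}
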